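\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exotic modular data from $\mathbb{Z}/2\mathbb{Z}$ gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We graft the modular data of two $\ZZ/2\ZZ$ gaugings along their common fixed points, and give a closed formula for the resulting fusion rules. Their integrality is governed by a unit equation. The exotic rank $11$ modular datum of central charge $32/5$ arises in this way from the permutation gauging of the Fibonacci category, and the same construction yields anisotropic modular data of ranks $12$ and $18$. The rank $11$ datum begins an infinite family, and we show that it is the only categorifiable member.
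\end{abstract}
\maketitle

\section{Introduction}

Gauging turns a modular tensor category with a finite symmetry into a new modular tensor category. Edie-Michell, Jones and Plavnik \cite{EJP} computed its fusion rules for the swap symmetry of $\cC\boxtimes\cC$, and used them to look for new examples. Gauging never changes the Witt class, however. So it cannot by itself decide whether every unitary modular category is Witt equivalent to one built from quantum groups. This question was asked in \cite{DMNO}, and goes back to Moore and Seiberg \cite{MS}.

The leading candidates for a counterexample were found by computer. Ng, Rowell and Wen \cite{NRW} found a modular datum of rank $11$ and central charge $32/5$ with no known source. Berean-Dutcher, C\'ordova, Parra-Martinez and Tuddenham \cite{Atlas} report four Galois orbits of exotic completely anisotropic data, of ranks $11$, $12$, $18$ and $22$. They categorify the first two by solving the pentagon equations (see also \cite{Fsym}). One would like to know where such data come from.

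In this paper we derive the rank $11$ datum from permutation gauging. The idea is to take \emph{two} $\ZZ/2\ZZ$ gaugings with the same fixed points, discard their twisted sectors, and identify the objects lying over the fixed points. When there is one fixed point this is the \emph{grafting} of Evans and Gannon \cite[Section 3.3]{EG}. Grossman and Izumi \cite{GI} extended it to pairs of pointed data, and Schopieray \cite{Sch} to the tori of groups of Lie type. We allow the fixed points to be non-invertible. In \textbf{Theorem \ref{thm:fusion}} we compute the fusion rules of any such graft. In \textbf{Theorem \ref{thm:perm}} we show that for permutation gaugings they are integral exactly when a single equation can be solved in the fusion ring of $\cC$.

Our examples are the following. Here $F_n$ and $L_n$ are the Fibonacci and Lucas numbers.

\begin{thm}\label{thm:main}
The following grafts are modular data. Each is anisotropic and is Galois conjugate to a datum with positive dimensions.
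\begin{enumerate}
\item For each $n\geq1$ prime to $6$, a graft of rank $2+L_{n+3}+2F_n$ of the permutation gauging of the Fibonacci category. For $n=1$ this is the rank $11$ datum of \cite{NRW}.
\item Grafts of ranks $12$ and $18$ of the charge conjugation gauging of $\cC(\mathfrak{sl}_3,4)$, up to the choice of its pointed factor.
\end{enumerate}
\end{thm}

The Evans--Gannon grafts form infinite families, and one might hope for infinitely many exotic categories here as well. Frobenius--Schur indicators prevent this. In \textbf{Theorem \ref{thm:finite}} we show that a non-pointed $\cC$ has only finitely many categorifiable permutation grafts. For the Fibonacci category they can only have rank $7$, $9$ or $11$.

Our results concern modular data. We construct no new category, and we do not settle the question of \cite{DMNO}. The ranks in (2) are those of two further exotic orbits in \cite{Atlas}. We expect the data to be the same, but we have not compared them with the database. We have not found the orbit of rank $22$.

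Section 2 collects the facts on modular data that we need. Section 3 defines the graft and computes its fusion rules. Section 4 treats permutation gaugings and compares our formulas with earlier ones. Section 5 contains the examples and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

We write $\ee(z)=e^{2\pi iz}$. A \emph{modular datum} is a finite set of labels with a distinguished label $1$, together with matrices $S$ and $T=\operatorname{diag}(\theta_X)$ such that:
\begin{itemize}
\item $S$ is symmetric and unitary, and each $S_{1X}$ is real and non-zero;
\item $S^2$ is the matrix of a permutation $X\mapsto X^*$ fixing $1$;
\item $T$ has finite order, $\theta_1=1$, and $(ST)^3=\xi S^2$ for a scalar $\xi$;
\item the numbers $N(X,Y,Z)=\sum_W S_{XW}S_{YW}S_{ZW}/S_{1W}$ are non-negative integers.
\end{itemize}
Replacing $S$ by $-S$ changes the sign of $\xi$ and nothing else.

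The numbers $N_{XY}^Z=N(X,Y,Z^*)$ define the fusion ring. Its characters are $\chi_W(X)=S_{XW}/S_{1W}$, and $\chi_1$ is the dimension. We extend $N$ trilinearly. Put $c=\sum_X XX^*$, so that $\chi_W(c)=S_{1W}^{-2}$. The coefficient of $1$ in an element $r$ is
\[ \tr(r)=\sum_W\chi_W(r)/\chi_W(c). \]

A finite abelian group $G$ of odd order with a non-degenerate quadratic form gives a pointed modular datum $\bP(G)$, with $\xi^2=(-1)^{(|G|-1)/2}$. We call such a $G$ an \emph{odd metric group}.

We call a modular datum \emph{anisotropic} if no label other than $1$ has totally positive Frobenius--Perron dimension. By the Galois parity rule, every simple summand of a connected \'etale algebra in a pseudo-unitary modular category has totally positive dimension (see \cite{CG,Gan}). So a pseudo-unitary category with anisotropic data is completely anisotropic.

\subsection*{Twists of odd order}

Fix an automorphism $\sigma$ of $\QQ^{\mathrm{ab}}$ that squares every root of unity of odd order. Let $\cC$ be a modular category whose $T$-matrix has odd order $M$. We use four standard facts.
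\begin{itemize}
\item There are signs $\epsilon_W$ and a permutation $W\mapsto\widehat W$ with $\sigma(S_{XW})=\epsilon_WS_{X\widehat W}$ \cite{CG}. We write $W\mapsto\check W$ for the inverse permutation.
\item All $\chi_W(X)$ lie in $\ZZ[\ee(1/M)]$ \cite{NS2}.
\item The algebraic integers $\chi_W(c)$ divide $\dim\cC$, whose norm is odd by the Cauchy theorem \cite{BNRW}.
\item The Frobenius--Schur indicator is given by Bantay's formula \cite{Ban,NS1}
\[ \nu_2(Y)=\sum_{P,Q}N_{PQ}^YS_{1P}S_{1Q}(\theta_P/\theta_Q)^2. \]
It equals $\pm1$ if $Y=Y^*$, and $0$ otherwise.
\end{itemize}
The next two lemmas are routine consequences.

\begin{lem}\label{lem:adams}
There is a ring automorphism $\psi$ of $K_0(\cC)$ with $\chi_W(\psi(x))=\sigma(\chi_W(x))$ for all $W$. It satisfies $\psi(x)\equiv x^2 \pmod 2$.
\end{lem}

\begin{proof}
Since $\sigma\chi_W=\chi_{\widehat W}$, the formula defines an automorphism of finite order of $K_0(\cC)\otimes\CC$. For simple $x,y$, the coefficient of $y$ in $\psi(x)$ is $\sum_W\chi_{\widehat W}(x)S_{1W}\overline{S_{yW}}$. Symmetry of $S$ gives $S_{yW}=\epsilon_{\check y}\epsilon_WS_{\check y\widehat W}$. So this coefficient is $\pm N_{x\check1}^{\check y}$, an integer.

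The coefficient of $y$ in $x^2-\psi(x)$ is
\[ \sum_W\chi_W(x^2-\psi(x))\,\overline{\chi_W(y)}/\chi_W(c). \]
Each numerator lies in $2\ZZ[\ee(1/M)]$ and each denominator has odd norm. So the coefficient is even.
\end{proof}

\begin{lem}\label{lem:square}
Let $X=\check 1$, so that $\sigma\chi_X=\chi_1$. Then $X=X^*$, and $X\otimes X$ is the sum of all self-dual simple objects, each taken once.
\end{lem}

\begin{proof}
The character $\chi_X$ is real, so $X=X^*$. Apply $\sigma^{-1}$ to Bantay's formula, and use the Verlinde formula and $STS=\xi T^{-1}ST^{-1}$:
\begin{align*}
\nu_2(Y)&=\sum_{P,Q}N_{PQ}^YS_{XP}S_{XQ}\,\theta_P/\theta_Q\\
&=\sum_W\overline{\chi_W(Y)}\,|(STS)_{XW}|^2=\sum_W\overline{\chi_W(Y)}\,S_{XW}^2=N_{XX}^Y.\qedhere
\end{align*}
\end{proof}

\section{Grafting two $\ZZ/2\ZZ$ gaugings}

Let $\bA$ and $\bB$ be modular data. Suppose each has an involution $J$ of its labels, possibly trivial, that preserves $1$, $S$ and $T$.

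\begin{defn}
A \emph{matching} of $\bA$ with $\bB$ is an identification of their sets of $J$-fixed labels with one set $\Phi$, compatible with $1$, duals and twists. We also require that $\xi_A=\pm\xi_B$, and that the numbers
\[ \alpha_f=S^A_{1f},\qquad \beta_f=S^B_{1f} \]
satisfy $\alpha_f^2\ne\beta_f^2$ for all $f\in\Phi$.
\end{defn}

Changing the sign of $S^B$ if necessary, we assume $\xi_A=\xi_B$. Let $\mathcal V$ be the space of pairs $X=(X_A,X_B)$, where $X_A$ and $X_B$ are $J$-invariant linear combinations of labels of $\bA$ and $\bB$. Give $\mathcal V$ half of the standard inner product. It has the orthonormal basis
\[ f^\pm=(f,\pm f),\qquad [a]=(a+Ja,0),\qquad [b]=(0,b+Jb). \]
Here $f\in\Phi$, while $a$ and $b$ run over representatives of the free orbits in $\bA$ and $\bB$. We call $[a]$ \emph{$A$-free} and $[b]$ \emph{$B$-free}.

If $J$ comes from a $\ZZ/2\ZZ$ action that can be gauged, then $f^\pm$ and $[a]$ are the untwisted simple objects of the gauging of $\bA$. Likewise $f^\pm$ and $[b]$ are those of the gauging of $\bB$.

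\begin{defn}
The \emph{graft} of $\bA$ and $\bB$ has this basis as its labels, with unit $1^+$. Its matrices are those of $S^A\oplus S^B$ and $T^A\oplus T^B$ on $\mathcal V$.
\end{defn}

For $f\in\Phi$ the character $\chi_f$ is $J$-invariant. These characters define ring homomorphisms $\phi_A$ and $\phi_B$ from the two fusion rings to $\CC^\Phi$, by $\phi_A(x)(f)=\chi^A_f(x)$ and similarly for $\phi_B$. Writing $x=\phi_A(X_A)(f)$ and $x'=\phi_B(X_B)(f)$, we have
\begin{equation}\label{eq:S}
\begin{gathered}
S_{X,[a]}=(S^AX_A)_a,\qquad S_{X,[b]}=(S^BX_B)_b,\\
S_{X,f^\pm}=\tfrac12(\alpha_fx\pm\beta_fx').
\end{gathered}
\end{equation}

The basis is real and orthonormal, and a matching respects duals and twists. Also $S_{1^+,f^\pm}=\frac12(\alpha_f\pm\beta_f)\ne0$. So the graft satisfies the first three axioms of a modular datum.

We may replace each label $X$ by $\eta_XX$, for any signs with $\eta_{1^+}=1$ and $\eta_X=\eta_{X^*}$. This preserves those three axioms and multiplies $N(X,Y,Z)$ by $\eta_X\eta_Y\eta_Z$. We say the graft \emph{is a modular datum} if the last axiom holds for some choice of signs.

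To state the fusion rules, put
\begin{gather*}
N_0(X,Y,Z)=\tfrac12\big(N^A(X_A,Y_A,Z_A)+N^B(X_B,Y_B,Z_B)\big),\\
\partial X=\tfrac12\big(\phi_A(X_A)-\phi_B(X_B)\big)\in\CC^\Phi,\qquad
\lambda(r)=\sum_{f\in\Phi}\frac{4\,r(f)}{\beta_f^{-2}-\alpha_f^{-2}}.
\end{gather*}

\begin{thm}\label{thm:fusion}
The Verlinde coefficients of the graft are
\begin{equation}\label{eq:fusion}
N(X,Y,Z)=N_0(X,Y,Z)+\lambda(\partial X\,\partial Y\,\partial Z).
\end{equation}
They are integers if there is a subring $R\subset\CC^\Phi$, containing the images of $\phi_A$ and $\phi_B$, such that
\begin{enumerate}
\item $\phi_A(f)-\phi_B(f)\in2R$ for all $f\in\Phi$,
\item $N^A\equiv N^B\pmod2$ on triples of fixed labels,
\item $\lambda(R)\subset\ZZ$.
\end{enumerate}
\end{thm}

\begin{proof}
We split the Verlinde sum according to the label $W$. By \eqref{eq:S}, the term of $W=[a]$ is half the sum of the terms of $a$ and $Ja$ in $N^A(X_A,Y_A,Z_A)$. The same holds for $W=[b]$.

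Now fix $f\in\Phi$ and drop it from the notation. Let $x,x'$ be as in \eqref{eq:S}, and define $y,y'$ and $z,z'$ in the same way. The terms of $f^+$ and $f^-$ add up to
\begin{multline*}
\frac14\sum_{\epsilon=\pm1}\frac{(\alpha x+\epsilon\beta x')(\alpha y+\epsilon\beta y')(\alpha z+\epsilon\beta z')}{\alpha+\epsilon\beta}\\
=\frac{\alpha^4xyz+\alpha^2\beta^2(\Sigma_2-\Sigma_1)-\beta^4x'y'z'}{2(\alpha^2-\beta^2)},
\end{multline*}
where $\Sigma_1=x'yz+xy'z+xyz'$ and $\Sigma_2=xy'z'+x'yz'+x'y'z$. The term of $f$ in $N_0$ is $\frac12(\alpha^2xyz+\beta^2x'y'z')$. Subtracting it leaves
\[ \frac{\alpha^2\beta^2(xyz-\Sigma_1+\Sigma_2-x'y'z')}{2(\alpha^2-\beta^2)}=\frac{(x-x')(y-y')(z-z')}{2(\beta^{-2}-\alpha^{-2})}. \]
Summing over $f$ proves \eqref{eq:fusion}.

For integrality, $\partial f^\pm\in R$ by (1), while $\partial[a]=\phi_A(a)$ and $\partial[b]=-\phi_B(b)$. So the second term of \eqref{eq:fusion} is an integer by (3). If no label of the triple is free, $N_0$ is an integer by (2). If $X=[a]$, then $N_0=N^A(a,Y_A,Z_A)$ by $J$-invariance, and similarly if $X=[b]$.
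\end{proof}

We also need a test for anisotropy. Write $\alpha^2$ and $\beta^2$ for the functions $f\mapsto\alpha_f^2$ and $f\mapsto\beta_f^2$. They are the inverses of $\phi_A(c)$ and $\phi_B(c)$.

\begin{prop}\label{prop:aniso}
Suppose that the graft is a modular datum, and that:
\begin{enumerate}
\item the images of $\phi_A$ and $\phi_B$ lie in a subfield $\mathbb K\subset\mathbb R^\Phi$ that is Galois of prime degree $|\Phi|$ over $\QQ$, the evaluations at $f\in\Phi$ are its embeddings, and no label is sent to $0$;
\item $\beta^2/\alpha^2$ is not a square in $\mathbb K$;
\item $u=\alpha^2-\beta^2$ takes both signs on $\Phi$.
\end{enumerate}
Then the graft is anisotropic, and is Galois conjugate to a datum with positive dimensions.
\end{prop}

\begin{proof}
Put $t_f=\beta_f/\alpha_f$. By \eqref{eq:S},
\begin{equation}\label{eq:char}
\chi_{f^\pm}(X)=\frac{x\pm t_fx'}{1\pm t_f}.
\end{equation}
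By (1) and (2), these $2|\Phi|$ characters form a single Galois orbit.

Every other character takes the value $\pm1$ on $1^-$. But $1^-$ is not invertible, since $\chi_{1^+}(1^-)\neq\pm1$. So the Frobenius--Perron character is one of the $\chi_{f^\pm}$, and is conjugate to the dimension $\chi_{1^+}$. This proves the last claim.

It remains to show that each label $X\ne1^+$ takes both signs on these characters. For $X=1^-$, the value $(1-t_f)/(1+t_f)$ has the sign of $u(f)$, and we are done by (3). For the other labels we use
\[ \chi_{f^+}(X)\chi_{f^-}(X)=\frac{\alpha_f^2x^2-\beta_f^2x'^2}{u(f)}. \]
If $X$ is free, the sign of the numerator does not depend on $f$. So the product is negative for some $f$.

Finally let $X=k^\pm$ with $1\ne k\in\Phi$. For $f\in\Phi$, let $\gamma_f$ be the automorphism of $\mathbb K$ with $\gamma_f(r)(1)=r(f)$. The numerator is $(S^A_{kf})^2-(S^B_{kf})^2$. By symmetry of $S$, this is the value at $k$ of
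\[ u_f=\alpha^2\phi_A(f)^2-\beta^2\phi_B(f)^2\in\mathbb K. \]
As $u_f(1)=u(f)$, we have $u_f=\gamma_f(u)$. Hence the product above equals $(\gamma_k(u)/u)(f)$. If it were positive for all $f$, then $u$ would have constant sign, because $\gamma_k$ generates the Galois group. This contradicts (3).
\end{proof}

\section{Grafting a permutation gauging}

Let $\cC$ be a modular category of rank $r$ with twists of odd order, and put $R=K_0(\cC)$. Let $\cC^\sigma$ be the Galois conjugate datum $(\sigma S,\sigma T)$. For odd metric groups $G$ and $H$, set
\[ \bA=\cC^\sigma\boxtimes\bP(G),\qquad \bB=\cC\boxtimes\cC\boxtimes\bP(H). \]
The involutions act by $-1$ on $G$ and $H$, and swap the two copies of $\cC$.

The fixed labels are $(x,0)$ and $(x\boxtimes x,0)$, both of twist $\theta_x^2$. So we take $\Phi$ to be the set of simple objects of $\cC$, and we identify $R$ with a subring of $\CC^\Phi$ through its characters. When this identification is a matching, we call the graft $\mathbf M(\cC;G,H)$. Put
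\begin{equation}\label{eq:w}
w=\frac{4c}{|H|c^2-|G|\psi(c)}\in R\otimes\QQ .
\end{equation}

\begin{thm}\label{thm:perm}
The Verlinde coefficients of $\mathbf M(\cC;G,H)$ are
\[ N(X,Y,Z)=N_0(X,Y,Z)+\tr(w\,\partial X\,\partial Y\,\partial Z), \]
where
\[ \partial x^\pm=\tfrac12(\psi(x)\mp x^2),\qquad \partial[x,g]=\psi(x),\qquad \partial[x\boxtimes y,h]=-xy. \]
They are all integers if and only if $w\in R$.
\end{thm}

\begin{proof}
We have $\phi_A(x,g)=\psi(x)$ and $\phi_B(x\boxtimes y,h)=xy$. Also $\alpha^{-2}=|G|\psi(c)$ and $\beta^{-2}=|H|c^2$. So $\lambda(r)=\tr(wr)$, and the formula is \eqref{eq:fusion}.

Condition (1) of Theorem \ref{thm:fusion} is Lemma \ref{lem:adams}. Condition (2) holds because $N^B=(N^A)^2$ on fixed labels. Condition (3) holds if $w\in R$.

Conversely, $N(1^-,1^-,1^-)=\tr(w)$, and $N(1^-,1^-,[1\boxtimes y,0])=-\tr(wy)$ for simple $y\neq1$. Up to sign, these are the coefficients of $w$.
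\end{proof}

The equation $w\in R$ can have infinitely many solutions $(|G|,|H|)$, as we will see in Section 5. Few of them can come from categories.

\begin{thm}\label{thm:finite}
Suppose that $\cC$ is not pointed. Then $\mathbf M(\cC;G,H)$ is the modular data of a modular category for at most $2^{r+1}$ pairs $(|G|,|H|)$. If $\cC$ has the Fibonacci fusion rules, the pair must be $(3,1)$, $(1,3)$ or $(7,1)$.
\end{thm}

\begin{proof}
Suppose the graft is realized by a modular category. Its twists have odd order, so Lemma \ref{lem:square} applies both to it and to $\cC$. Let $X$ and $x$ be the resulting objects.

In \eqref{eq:char} the function $t^2=|G|\psi(c)/(|H|c^2)$ lies in $R\otimes\QQ$, so $\sigma(t_x)=\pm t_1$. Hence $X=x^\epsilon$ for some sign $\epsilon$. Put $v=w(\partial X)^2$.

The label $1^-$ is self-dual, and $N_0(X,X,1^-)=0$. So Lemma \ref{lem:square} gives $\tr(v)=\pm1$.

Now let $y\ne1$ be simple. Put $\delta_y=1$ if $y=y^*$, and $\delta_y=0$ otherwise. Then
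\[ N_0(X,X,[1\boxtimes y,0])=N_{xx}^1N_{xx}^{y^*}=\delta_y. \]
The label $[1\boxtimes y,0]$ is self-dual exactly when $y$ is. Thus $\delta_y-\tr(vy)=\pm\delta_y$, and $\tr(vy)\in\{0,2\}$. Therefore
\[ v=\pm1+2s, \]
where $s$ is a sum of distinct non-trivial simple objects. In particular no character vanishes on $v$. By \eqref{eq:w},
\begin{equation}\label{eq:finite}
|H|\,c-|G|\,\psi(c)/c=4(\partial x^\epsilon)^2/v.
\end{equation}
The right side takes at most $2\cdot2\cdot2^{r-1}$ values.

It determines $(|G|,|H|)$ unless $c^2=k\psi(c)$ for a rational number $k$. The values of $\psi(c)$ are a permutation of the positive values of $c$. So in that case the largest and smallest values of $c$ both equal $k$. Then $c$ is constant, and equal to $\tr(c)=r$. This gives $\operatorname{FPdim}\cC=r$, so $\cC$ is pointed.

Now let $R=\ZZ[\tau]$ with $\tau^2=1+\tau$. Then $x=\tau$ and $\psi(\tau)=1-\tau$, so $\partial x^\epsilon$ is $-\tau$ or $1$. Also $c=2+\tau$ and $\psi(c)/c=2-\tau$. The left side of \eqref{eq:finite} is
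\[ 2(|H|-|G|)+(|H|+|G|)\tau. \]
It lies in $R$, which excludes $v=2\tau-1$, of norm $-5$. So $v$ is $\pm1$ or $1+2\tau=\tau^3$. The right side must have a positive coefficient of $\tau$, so it is one of
\[ 4\tau^2=4+4\tau,\qquad 4\tau^{-1}=-4+4\tau,\qquad 4\tau^{-3}=-12+8\tau. \]
These give $(1,3)$, $(3,1)$ and $(7,1)$ respectively.
\end{proof}

\subsection{Comparison with earlier formulas}

If $\cC$ is trivial, then $w=4/(|H|-|G|)$. The case $w=\pm1$ is the relation $\big||H|-|G|\big|=4$ found in \cite{EG,GI} for the data associated with near-group and Haagerup--Izumi categories. Equation \eqref{eq:w} replaces $\pm1$ by an element of $K_0(\cC)$. In our examples it is a unit with conjugates of both signs, which is the source of their anisotropy.

For general $\cC$, put $n=N^{\cC}(x,y,z)$ and $\epsilon=\epsilon_1\epsilon_2\epsilon_3$. Then
\[ N_0(x^{\epsilon_1},y^{\epsilon_2},z^{\epsilon_3})=\epsilon\cdot\tfrac12n(n+\epsilon). \]
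Up to sign, this is the fusion rule of \cite[Theorem 5.3(2)]{EJP} for the permutation gauging. So on these labels the graft differs from the gauging by the cubic term in \eqref{eq:fusion}.

\section{Examples of grafting}

We now prove Theorem \ref{thm:main}. In each case the work is to find signs that make the fusion rules non-negative. Triples containing the unit need no attention, since $N(1^+,Y,Z)=\delta_{Y,Z^*}$. All labels below satisfy $\partial X^*=\partial X$, so our signs will be compatible with duals.

\subsection*{The Fibonacci category}

Let $\cC=\cC(\mathfrak f_4,1)$. Then $R=\ZZ[\tau]$, and $\tau$ has dimension $\varphi=(1+\sqrt5)/2$ and twist $\ee(3/5)$. With $S_{11}>0$, the data $\cC$ and $\cC^\sigma$ have $\xi=\ee(-7/20)$ and $\xi=\ee(1/20)$. So $\xi_A=\pm\xi_B$ exactly when $|G|\not\equiv|H|\pmod4$.

Let $n\ge1$ be prime to $6$, and choose any metric groups with
\[ |G|=L_{n+3},\qquad |H|=F_n. \]
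Modulo $4$ these orders are $3$ and $1$. In $R$ we have
\[ c=(2\tau-1)\tau,\qquad (2\tau-1)F_n=\tau^n+\tau^{-n},\qquad L_{n+3}=\tau^{n+3}+\tau^{-n-3}. \]
Hence
\[ |H|c-|G|\tau^{-2}=\tau^{1-n}-\tau^{-n-5}=4\tau^{-n-2}. \]
Since $\psi(c)/c=\tau^{-2}$, we have a matching, with $w=\tau^{n+2}$.

The graft has rank $2+|G|+2|H|$. Each non-unit label satisfies $\partial X=\eta_X\tau^{k_X}$ for a sign $\eta_X$ and an integer $k_X$, as follows.
\[
\begin{array}{c|cccccc}
X&1^-&\tau^-&\tau^+&[1,g]&[\tau,g]&[x\boxtimes y,h]\\\hline
\partial X&1&1&-\tau&1&-\tau^{-1}&-xy
\end{array}
\]
We use these signs $\eta_X$. Since $\tr(\tau^m)=F_{m-1}$, the fusion rules become
\begin{equation}\label{eq:fib}
\eta_X\eta_Y\eta_ZN_0(X,Y,Z)+F_{n+1+k_X+k_Y+k_Z}.
\end{equation}

Suppose first that one of the labels is $A$-free. Then $|N_0|\le1$, because $g\ne-g$ for $g\neq 0$. The index of the Fibonacci number is at least $-1$, so that number is at least $1$ unless its index is $0$. Index $0$ forces $n=1$, two labels of the form $[\tau,g]$, and a third label among $1^-$, $\tau^-$, $[1,g']$. In that case the sign is $+$ and $N_0\ge0$.

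Suppose next that no label is $A$-free, and that $j$ labels are $B$-free. Then $|N_0|\le\max(1,2^{j-1})\le4$, and all $k_X\geq0$. If $n\ge5$, the Fibonacci number is at least $8$. If $n=1$, the only $B$-free label is $[1\boxtimes\tau,0]$, and it has $k_X=1$. So the Fibonacci number is at least $F_{2+j}\ge\max(1,2^{j-1})$.

Thus \eqref{eq:fib} is non-negative, and the graft is a modular datum.

Proposition \ref{prop:aniso} applies with $\mathbb K=R\otimes\QQ$. Indeed $\beta^2/\alpha^2$ has norm $|G|^2/(5|H|^2)$, which is not a square. And $u$ has the same signs as $w$, which has norm $-1$.

For $n=1$, take $G=\ZZ/7\ZZ$ with the form $\ee(-g^2/7)$. Then $\xi_A=\ee(4/5)$, and
\[ \alpha_1=\big(7(3-\varphi)\big)^{-1/2},\qquad \beta_1=-(2+\varphi)^{-1}. \]
The dimension $q=(\alpha_1-\beta_1)/(\alpha_1+\beta_1)\approx13.2508$ of $1^-$ satisfies $q+q^{-1}=2+7\varphi$. The dimensions and the twists $\ee(h)$ are the following.
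\[
\begin{array}{c|ccccccc}
&1^+&1^-&\tau^+&\tau^-&[1\boxtimes\tau,0]&[1,g]&[\tau,g]\\\hline
\dim&1&q&\varphi q-1&q-\varphi&\varphi(q-1)&q+1&(q+1)/\varphi\\[2pt]
h&0&0&\frac15&\frac15&\frac35&\frac67,\frac37,\frac57&\frac2{35},\frac{22}{35},\frac{32}{35}
\end{array}
\]
The rank is $11$, the order of $T$ is $35$, the central charge is $32/5$, and the global dimension is about $1964.59$. This is the entry $11_{32/5,\,1964.}^{35,581}$ in the classification of \cite{NRW}. We have proved Theorem \ref{thm:main}(1).

This datum is categorified in \cite{Atlas,Fsym}. Combining that with Theorem \ref{thm:finite} gives the following.

\begin{cor}
The datum in Theorem \ref{thm:main}(1) comes from a modular category only when $n=1$.
\end{cor}

\subsection*{The adjoint subcategory of $\cC(\mathfrak{sl}_3,4)$}

Let $\bB_0$ be the datum of this category, with duality as its involution. Its labels are $1,8,10,\overline{10},27$, and
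\begin{align*}
8\cdot8&=1+2\cdot8+10+\overline{10}+27,& 8\cdot10&=8+10+27,\\
8\cdot27&=8+10+\overline{10}+27,& 10\cdot\overline{10}&=1+8,\\
27\cdot27&=1+8+27,& 10\cdot10&=\overline{10}+27,\\
10\cdot27&=8+\overline{10}.
\end{align*}
The labels $8$ and $27$ have twists $\ee(3/7)$ and $\ee(1/7)$, and $\xi=\ee(9/28)$.

Let $\bA_0$ be the Galois conjugate of the adjoint subcategory of $\cC(\mathfrak{sl}_2,5)$ in which the objects of spin $2$ and spin $1$ have twists $\ee(3/7)$ and $\ee(1/7)$. We call these objects $8'$ and $27'$. We give $\bA_0$ the trivial involution. It has $\xi=\ee(1/14)$.

Put
\[ \bA=\bA_0\boxtimes\bP(G),\qquad \bB=\bB_0\boxtimes\bP(H),\qquad |G|\in\{1,5\},\quad |H|=3, \]
with $J=-1$ on the groups. Then $\xi_A=\pm\xi_B$, and $\Phi=\{1,8,27\}$. The graft has rank $12$ if $|G|=1$, and rank $18$ if $|G|=5$.

Let $R$ be the ring with basis $1,d,e$ and relations
\[ d^2=1+e,\qquad de=d+e,\qquad e^2=1+d+e. \]
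This is the fusion ring of $\bA_0$ in other notation, and $\tr$ is the coefficient of $1$. We embed $R$ in $\mathbb R^\Phi$ by giving $(d,e)$ the following approximate values at $1$, $8$ and $27$:
\[ (1.802,\,2.247),\qquad(-1.247,\,0.555),\qquad(0.445,\,-0.802). \]
The quantum dimension formula gives
\begin{gather*}
\phi_B(8)=de,\qquad \phi_B(10)=e,\qquad \phi_B(27)=1+d=e^2/d,\\
\phi_A(8')=e-d=1/e,\qquad \phi_A(27')=1-d=-d/e.
\end{gather*}
So condition (1) of Theorem \ref{thm:fusion} holds. Condition (2) holds too. Indeed $N^A=N^B$ on fixed labels, except that $N^A(8',8',8')=0$ and $N^B(8,8,8)=2$.

Put $c=1+d^2+e^2$. Multiplying out, we find
\[ \alpha^{-2}=|G|\,c/e^2,\qquad \beta^{-2}=3\cdot7e^2=3(3+4de)\,c/e^2. \]
Also $2+3de=e^4/d$ and $1+3de=d^3e$. Therefore $\lambda(r)=\tr(wr)$, where
\[ w=\frac{4e^2}{9+12de-|G|}=\begin{cases}de^{-2}&\text{if }|G|=1,\\ d^{-3}e&\text{if }|G|=5.\end{cases} \]
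Both are units, so we have a matching and the fusion rules are integers.

Each non-unit label has $\partial X=\pm m_X$ for a monomial $m_X$, which we call its \emph{type}. In the table, $g$ and $h$ are non-zero.
\[
\begin{array}{c|l}
m_X&\text{labels}\\\hline
1&1^-,\ 27^-,\ [1,h],\ [1,g]\\
d&8^+,\ 27^+\\
e&8^-,\ [10,0],\ [10,h],\ [\overline{10},h]\\
de&[8,h]\\
e^2/d&[27,h]\\
1/e&[8',g]\\
d/e&[27',g]
\end{array}
\]

Let $\iota$ be evaluation at $8$ if $|G|=1$, and at $27$ if $|G|=5$. In both cases $\iota(w)<0$. We use the signs $\eta_X=\sgn\iota(w\,\partial X)$. For a triple of labels put $m=w\,m_Xm_Ym_Z$. After the change of signs, the cubic term of \eqref{eq:fusion} becomes
\[ s(m)=\sgn(\iota m)\tr(m). \]

Suppose first that no label of the triple is $A$-free. For such labels, $\partial X=-m_X$ if the $B$-component is positive, and $\partial X=m_X$ if it is negative. Since $N^B\ge N^A$ on fixed labels, the fusion coefficient is
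\begin{equation}\label{eq:su3}
s(m)-\sgn(\iota m)\,n_0,\qquad n_0=|N_0(X,Y,Z)|.
\end{equation}
The fusion rules of $\bB_0$ give the following values of $n_0$.
\begin{itemize}
\item $1\le n_0\le2$ for the four types
\[ (d,de,de),\qquad (e,de,de),\qquad (de,de,de),\qquad (e,de,e^2/d). \]
\item $n_0=1$ for the types $(1,e^2/d,e^2/d)$ and $(de,de,e^2/d)$.
\item $n_0=0$ for the type $(1,e,e^2/d)$.
\item $n_0\le1$ for all other types.
\end{itemize}

Let $|G|=1$. Then $\iota(d^ie^j)>0$ exactly when $i$ is even. The values $s(d^ie^j)$ that occur are these.
\[
\begin{array}{r|rrrrrrr}
j\backslash i&-2&-1&0&1&2&3&4\\\hline
-2&&&&1&2&2&3\\
-1&&&&1&1&1&2\\
0&&&1&0&1&0&2\\
1&&&0&0&1&-1&3\\
2&&-1&1&-1&2&&\\
3&&0&1&&&&\\
4&2&&&&&&
\end{array}
\]
For even $i$ we need $s\ge n_0$. The only such entry below $1$ belongs to the type $(1,e,e^2/d)$, where $n_0=0$. The types with even $i$ that allow $n_0=2$ are $(d,de,de)$ and $(de,de,de)$, and they have $s=2$ and $s=3$.

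For odd $i$ we need $s+n_0\ge0$. The three entries $-1$ belong to the types $(e,de,de)$, $(e,de,e^2/d)$ and $(1,e^2/d,e^2/d)$, where $n_0\ge1$. So \eqref{eq:su3} is non-negative.

Let $|G|=5$. Then $\iota(d^ie^j)>0$ exactly when $j$ is even. The values that occur are these.
\[
\begin{array}{r|rrrrrrrrrr}
i\backslash j&-2&-1&0&1&2&3&4&5&6&7\\\hline
0&2&0&1&0&1&-1&3&&&\\
-1&1&2&1&1&1&0&2&&&\\
-2&5&3&3&2&2&1&2&-1&&\\
-3&9&8&6&5&4&3&3&1&&\\
-4&&&&11&9&7&6&4&5&\\
-5&&&&&&&13&10&9&\\
-6&&&&&&&&&&14
\end{array}
\]
For even $j$ every entry is at least $1$. The types with even $j$ that allow $n_0=2$ are $(e,de,de)$ and $(de,de,de)$, and they have $s=2$ and $s=3$. For odd $j$, the two entries $-1$ belong to $(d,de,de)$ and $(de,de,e^2/d)$, where $n_0\ge1$. So \eqref{eq:su3} is again non-negative.

Finally suppose that some label is $A$-free. Then $|N_0|\le1$, so only the entries $s\le0$ matter. For such triples these entries equal $0$, and belong to the types
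\[ (d,d/e,d/e),\qquad (d,de,d/e),\qquad (1,de,de). \]
For the first type the sign $\eta_X\eta_Y\eta_Z$ is $+$ and $N_0\ge0$. The other two involve both an $A$-free and a $B$-free label, so $N_0=0$.

Hence both grafts are modular data.

Proposition \ref{prop:aniso} applies with $\mathbb K=R\otimes\QQ$. The element $3+4de$ has norm $7$, so $\beta^2/\alpha^2$ has norm $|G|^3/189$, which is not a square. And $u$ has the signs of $w$, which are $(+,-,+)$ for $|G|=1$ and $(+,-,-)$ for $|G|=5$. This completes the proof of Theorem \ref{thm:main}.

For comparison with \cite{Atlas}, the conjugates with positive dimensions have the following invariants.
\[
\begin{array}{c|cc}
\text{rank}&\text{order of }T&\text{global dimension}\\\hline
12&21&\approx940.1\\
18&105&\approx6.565\times10^4
\end{array}
\]
In the data of ranks $11$, $12$ and $18$, the labels $\tau^-$, $27^-$ and $27^+$ respectively square to the sum of all labels. So, unlike the later members of the Fibonacci family, all three contain an object of the kind required by Lemma \ref{lem:square}.

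\end{document}
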